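\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ca}{\operatorname{Cap}}

\title{A short proof of the capacitary differentiability\\ of potentials of finite Radon measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu$ be a finite Radon measure in $\RN$ and let $K$ be a kernel with
$|\nabla^jK(x)|\le C\,|x|^{-(N-1+j)}$ for $j=0,1,2$. A theorem of Verdera states that $K\star\mu$ is
differentiable in the capacity sense almost everywhere. We give a short proof which quotes only the
theorems of Plancherel and Lebesgue. It needs no singular integral theorem, no principal values, no
maximal operator and no density argument. The same estimates yield the pointwise Lipschitz inequality
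for $K\star\mu$ and the known application to level sets of newtonian potentials.
\end{abstract}

\section{Introduction}

Let $N\ge2$ and let $K\in C^2(\RN\setminus\{0\})$ be a real kernel such that
\begin{equation}\label{ker}
|\nabla^jK(x)|\le \frac{C_0}{|x|^{N-1+j}},\qquad j=0,1,2.
\end{equation}
The potential $u=K\star\mu$ of a finite signed Radon measure $\mu$ may be unbounded in every ball.
Verdera \cite{V} proved that it still has a first order expansion at almost every point, if the error
is measured by capacity. Our aim is to prove this in a simpler way.

For a positive measure $\tau$ write $U^\tau=|x|^{1-N}\star\tau$. The capacity $\ca(E)$ of a compact set
$E$ is the supremum of $\sigma(E)$ over the positive measures $\sigma$ supported on $E$ with
$U^\sigma\le1$ everywhere. For other sets one takes the supremum over compact subsets. By scaling,
$\ca(B(a,r))=c_N\,r^{N-1}$ with $c_N>0$. If $U^\tau>t$ on $E$ and $\sigma$ is as above, then
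$t\,\sigma(E)\le\int U^\tau d\sigma=\int U^\sigma d\tau\le\|\tau\|$. Hence
\begin{equation}\label{wcap}
t\,\ca(\{U^\tau>t\})\le\|\tau\|,\qquad t>0.
\end{equation}
In particular the integral defining $u$ converges absolutely off a set of capacity zero, and we
consider $u$ only where it does. Following \cite{CV,V}, call $u$ \emph{differentiable in the capacity
sense} at $a$ if, for some $v\in\RN$, the quotient
$$
Q(x)=\frac{|u(x)-u(a)-v\cdot(x-a)|}{|x-a|}
$$
satisfies
\begin{equation}\label{difcap}
\lim_{r\to0}\ \frac{\sup_{t>0}\,t\,\ca(\{x\in B(a,r):Q(x)>t\})}{\ca(B(a,r))}=0.
\end{equation}

\begin{theoremA}[Verdera]
Suppose that $K$ satisfies \eqref{ker} and that $\mu$ is a finite Radon measure. Then almost every point
of $\RN$ is a point of differentiability in the capacity sense of $K\star\mu$.
\end{theoremA}

For homogeneous kernels, approximate differentiability is due to Haj\l asz \cite{H}, and $L^p$
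differentiability for $p<N/(N-1)$ to Alberti, Bianchini and Crippa \cite{ABC}. Ambrosio, Ponce and Rodiac
\cite{APR} reached weak $L^{N/(N-1)}$ under \eqref{ker}. Theorem A contains these results. Its proof in
\cite{V} imports the weak type $(1,1)$ inequality for maximal singular integrals of measures. It then
builds the gradient from principal values along a suitable sequence, proves a weak type inequality for a
capacitary maximal operator, and concludes by density.

We work instead with the gradients of the mollifications of $u$. A single Taylor estimate shows that $u$
is differentiable in the capacity sense at every Lebesgue point of $\mu$ where these gradients converge.
The same estimate bounds $|\xi|\,|\widehat K(\xi)|$, which gives convergence almost everywhere when $\mu$
has a density in $L^2$. A general measure is reduced to this case by one explicit formula and dominated
convergence. Apart from Plancherel's theorem we quote only Lebesgue's differentiation theorem
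\cite[Chapter 7]{R}: almost every $a$ is a \emph{Lebesgue point} of a given Radon measure $\mu$, that is,
\begin{equation}\label{leb}
|\mu-c\,dx|(B(a,r))=o(r^N),\qquad r\to0,
\end{equation}
where $c$ is the value at $a$ of the density of the absolutely continuous part of $\mu$.

Several ingredients are borrowed. The splitting into near and far parts in Steps 1 and 2 below, with the
weight $1/|y|$ in the near part, comes from \cite[Section 3.1]{CV} and \cite[Section 2]{V}, which follow
\cite[Chapter VIII]{S}. A pointwise criterion for newtonian potentials, in terms of principal values, is
\cite[Theorem 1]{CV}. Comparing truncations with mollifications is the idea behind Cotlar's inequality.
The bound on $\widehat K$ is known; see \cite[Section 3]{APR}. Step 4 is a continuous form, without
cubes, of the Calder\'on--Zygmund splitting \cite{CZ}, combined with the Marcinkiewicz integral
\cite[Chapter I]{S}. Smoothing the bad part at its own scale appears in \cite{F} and \cite{DM}. Our
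contribution is to combine these ideas so that the singular integral theory and the capacitary maximal
operator are no longer needed.

The second theorem of \cite{V} follows from the same estimates. Set
$$
M(\mu)(x)=\sup_{r>0}\frac{|\mu|(B(x,r))}{|B(x,r)|},\qquad
T_r(\mu)(x)=\int_{|x-y|>r}\nabla K(x-y)\,d\mu(y),
$$
and $T^*(\mu)=\sup_{r>0}|T_r(\mu)|$.

\begin{theoremB}[\cite{APR}, and \cite{V} for this form of $I$]
Under the hypotheses of Theorem A, the function $I=M(\mu)+T^*(\mu)$ satisfies
$t\,|\{I>t\}|\le C\,\|\mu\|$ for all $t>0$, and
$$
|u(x)-u(y)|\le C\,|x-y|\,(I(x)+I(y))
$$
whenever $I(x)$ and $I(y)$ are finite.
\end{theoremB}

Section 2 contains the whole proof of Theorem A. Sections 3 and 4 are complements, on Theorem B and on
level sets.

Balls are open. We fix a non-negative $\varphi\in C_c^\infty(B(0,1))$ with integral $1$ and put
$\varphi_r(x)=r^{-N}\varphi(x/r)$. Constants $C$ depend only on $N$, $C_0$ and $\varphi$.

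\section{Proof of Theorem A}

We prove that for almost every $a$ the limit $v=\lim_{r\to0}\nabla(u\star\varphi_r)(a)$ exists and there
are positive measures $\tau_r$ with
\begin{equation}\label{dom}
Q(x)\le U^{\tau_r}(x)\quad\text{for }0<|x-a|<r,\qquad\quad \|\tau_r\|=o(r^{N-1}).
\end{equation}
By \eqref{wcap}, this implies \eqref{difcap}.

The property just stated passes to sums and differences. It holds for $C^1$ functions, with $\tau_r$ a
multiple of the Dirac mass $\delta_a$, because $U^{\delta_a}\ge r^{1-N}$ on $B(a,r)$. If
$\eta\in C_c^\infty(\RN)$ equals $1$ near the origin, then $((1-\eta)K)\star\mu$ is of class $C^1$ and
$\eta K$ satisfies \eqref{ker} with another constant. So we may assume that \emph{$\mu$ is positive and
$K$ has compact support}.

\medskip\noindent\textbf{Step 1. The Taylor estimate.}
Put $H_r=\nabla(K\star\varphi_r)$, so that $\nabla(u\star\varphi_r)=H_r\star\mu$. For $z\ne0$,
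\begin{equation}\label{H}
|H_r(z)|\le\frac{C}{r^N},\qquad |\nabla H_r(z)|\le\frac{C}{|z|^{N+1}},\qquad
|H_r(z)-\nabla K(z)|\le\frac{C\,r}{|z|^{N+1}}.
\end{equation}
Indeed, if $|z|\le2r$, let the derivatives fall on $\varphi_r$ and use $\int_{B(0,3r)}|K|\le Cr$. This
gives $|H_r(z)|\le Cr^{-N}$ and $|\nabla H_r(z)|\le Cr^{-N-1}$, and \eqref{H} follows. If $|z|>2r$, then
$H_r(z)$ and $\nabla H_r(z)$ are averages of $\nabla K$ and $\nabla^2K$ over $B(z,r)$, and \eqref{ker}
applies.

For $h\neq0$ and $r>0$ set
$$
R_h(z)=K(z+h)-K(z)-h\cdot H_{|h|}(z),\qquad
\Psi_r(z)=\frac1{|z|^N}\min\Bigl(\frac{|z|}r,\frac r{|z|}\Bigr).
$$
Then
\begin{equation}\label{R}
\frac{|R_h(z)|}{|h|}\le C\,\Psi_{|h|}(z)+C\,\frac{\chi_{\{|z|\le2|h|\}}}{|h|\,|z+h|^{N-1}}.
\end{equation}
For $|z|>2|h|$ this is Taylor's formula together with the last bound in \eqref{H}. For $|z|\le2|h|$,
estimate the three terms of $R_h$ separately.

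\medskip\noindent\textbf{Step 2. If $a$ is a Lebesgue point of $\mu$ and $(H_r\star\mu)(a)\to v$, then
\eqref{dom} holds.}
Take $a=0$ and let $\nu=|\mu-c\,dx|$, with $c$ as in \eqref{leb}. Summation over dyadic annuli gives
\begin{equation}\label{omega}
\omega(r):=\int\Psi_r\,d\nu\le C\sum_{k\in\mathbb Z}2^{-|k|}\,\frac{\nu(B(0,2^kr))}{(2^kr)^N}.
\end{equation}
Since $s^{-N}\nu(B(0,s))$ is bounded and tends to $0$ with $s$, the same is true of $\omega(s)$. In
particular $u(0)$ is defined.

We have $\int R_x=0$, because $K$ is integrable and $H_{|x|}$ is the gradient of a test function.
Therefore
$$
u(x)-u(0)-x\cdot(H_{|x|}\star\mu)(0)=\int R_x(-y)\,\bigl(d\mu(y)-c\,dy\bigr),
$$
and \eqref{R} yields
\begin{equation}\label{Q}
Q(x)\le|(H_{|x|}\star\mu)(0)-v|+C\,\omega(|x|)+\frac C{|x|}\int_{|y|\le2|x|}\frac{d\nu(y)}{|x-y|^{N-1}}.
\end{equation}
For $|x|<r$ the sum of the first two terms is at most some $\ep(r)$ which tends to $0$ with $r$. In the
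last term $1/|x|\le2/|y|$. Thus $Q(x)\le U^{\tau_r}(x)$ for $0<|x|<r$, where
$$
\tau_r=\ep(r)\,r^{N-1}\delta_0+C\,\chi_{B(0,2r)}(y)\,\frac{d\nu(y)}{|y|}.
$$
As $N\ge2$, we have $1/|y|\le Cr^{N-1}\Psi_r(y)$ on $B(0,2r)$. Hence
$\|\tau_r\|\le r^{N-1}(\ep(r)+C\omega(r))$, which proves \eqref{dom}.

It remains to show that $H_r\star\mu$ converges almost everywhere as $r\to0$.

\medskip\noindent\textbf{Step 3. If $g\in L^2$, then $H_r\star g$ converges almost everywhere.}
Integrating \eqref{R} we get $\|R_h\|_1\le C|h|$. Given $\xi\ne0$, choose $h=\xi/(2|\xi|^2)$, so that
$e^{\pm2\pi i\,h\cdot\xi}=-1$. The Fourier transform at $\xi$ of
$$
R_h+R_{-h}=K(\cdot+h)+K(\cdot-h)-2K
$$
is then $-4\widehat K(\xi)$. Hence $|\widehat K(\xi)|\le C/|\xi|$. By Plancherel's theorem
$G=\nabla(K\star g)$ belongs to $L^2$, with $\|G\|_2\le C\|g\|_2$. So $H_r\star g=\varphi_r\star G$
converges at every Lebesgue point of $G$.

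\medskip\noindent\textbf{Step 4. $H_r\star\mu$ converges almost everywhere.}
For $\lambda>0$ consider the closed set
$$
F=\{a:\mu(B(a,s))\le\lambda s^N\text{ for all }s>0\}.
$$
Every Lebesgue point of $\mu$ lies in $F$ for some integer $\lambda$. It is therefore enough to prove
convergence almost everywhere on $F$, which we assume non-empty. Put
$\rho(y)=\frac12\operatorname{dist}(y,F)$. We leave the mass on $F$ in place and spread the mass at each
$y\notin F$ over $B(y,\rho(y))$:
$$
g=\chi_F\,\mu+g_1,\qquad g_1(x)=\int_{F^c}\varphi_{\rho(y)}(x-y)\,d\mu(y).
$$

The measure $g$ has mass $\|\mu\|$, and we claim that it has a density bounded by $C\lambda$. For
$\chi_F\,\mu$ this holds because any ball of radius $s$ that meets $F$ has $\mu$ measure at most
$\lambda(2s)^N$. In the integral defining $g_1(x)$ only points with $|x-y|<\rho(y)$ contribute. These
satisfy $\frac23\rho(x)<\rho(y)<2\rho(x)$, and so lie in $B(x',4\rho(x))$, where $x'$ is a point of $F$
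nearest to $x$. Thus $g_1=0$ on $F$, and elsewhere
$$
g_1(x)\le C\rho(x)^{-N}\mu(B(x',4\rho(x)))\le C\lambda.
$$
This proves the claim. In particular $g\in L^2$, and Step 3 applies to $g$.

Now let $a\in F$. By Fubini's theorem,
\begin{equation}\label{bad}
\bigl(H_r\star(\mu-g)\bigr)(a)=
\int_{F^c}\int\bigl[H_r(a-y)-H_r(a-x)\bigr]\,\varphi_{\rho(y)}(x-y)\,dx\,d\mu(y).
\end{equation}
Here $|x-y|<\rho(y)\le|a-y|/2$. By \eqref{H}, the bracket converges as $r\to0$ and is bounded by
$C\rho(y)/|a-y|^{N+1}$ for all $r$. By dominated convergence, \eqref{bad} has a limit whenever
$$
J(a)=\int_{F^c}\frac{\rho(y)}{|a-y|^{N+1}}\,d\mu(y)
$$
is finite. This is so for almost every $a\in F$, since
\begin{equation}\label{J}
\int_FJ(a)\,da\le\int_{F^c}\rho(y)\int_{|z|\ge2\rho(y)}\frac{dz}{|z|^{N+1}}\,d\mu(y)\le C\,\|\mu\|.
\end{equation}
Theorem A is proved. \qed

\subsection*{Remarks}
1. The expression for the gradient found in \cite{V} can be recovered, without passing to a subsequence.
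By \eqref{H}, the kernel $D_r=H_r-\chi_{\{|z|>r\}}\nabla K$ satisfies $|D_r|\le C\Psi_r$. So
$(D_r\star\mu)(a)-c\int D_r\to0$ at a Lebesgue point, by \eqref{omega}. Computing $\int D_r$ by the
divergence theorem, we obtain for almost every $a$
$$
v=\lim_{r\to0}\Bigl(T_r(\mu)(a)+c\int_{|z|=r}K(z)\,\frac z{|z|}\,dS(z)\Bigr).
$$
The part $(1-\eta)K$ removed at the outset obeys this formula trivially.

\smallskip\noindent
2. If $N=1$ and $K(0)$ is given any value, the last term in \eqref{Q} is at most $C\omega(|x|)$. The
proof then gives ordinary differentiability almost everywhere, which is what \eqref{difcap} means on the
line.

\section{Proof of Theorem B}

Step 1 did not use the support of $K$, so we return to a general kernel and a signed measure. Put
$H^*(\mu)=\sup_{r>0}|H_r\star\mu|$. As in \eqref{omega}, $\Psi_r\star|\mu|\le C\,M(\mu)$. Since
$|D_r|\le C\Psi_r$, the function $I$ is comparable to $M(\mu)+H^*(\mu)$.

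Let $h=y-x$ and $r=|h|$. The last term in \eqref{R} vanishes unless $|z+h|\le3r$, so it is at most
$C\Psi_r(z+h)$. Therefore
$$
\frac{|u(y)-u(x)|}{r}\le|(H_r\star\mu)(x)|+\frac{|(R_h\star\mu)(x)|}{r}
\le H^*(\mu)(x)+C\,M(\mu)(x)+C\,M(\mu)(y),
$$
which is the Lipschitz inequality.

For the weak type bound we use the Hardy--Littlewood theorem \cite[Chapter I]{S}: $M$ is bounded on
$L^2$, and $t\,|\{M(\mu)>t\}|\le C\|\mu\|$. Only $H^*(\mu)$ remains to be estimated, and we may take
$\mu\ge0$. Suppose first that $K$ has compact support. In the notation of Steps 3 and 4, \eqref{bad} gives
$H^*(\mu)\le C\,M(G)+C\,J$ on $F$. Moreover $|F^c|\le C\|\mu\|/\lambda$ and
$\|G\|_2^2\le C\|g\|_2^2\le C\lambda\|\mu\|$. From \eqref{J} and Chebyshev's inequality we conclude that
$$
|\{H^*(\mu)>\lambda\}|\le C\,\|\mu\|/\lambda .
$$
In general, apply this to the kernels $\eta(x/n)K(x)$, which satisfy \eqref{ker} uniformly in $n$. For
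each $r$ the corresponding functions $H_r\star\mu$ converge pointwise as $n\to\infty$, by dominated
convergence, and Fatou's lemma finishes the proof. \qed

\section{Level sets of newtonian potentials}

Let $P=\Phi\star\mu$, where $\Phi$ is the standard fundamental solution of $-\Delta$ and $\mu$ is a finite
Radon measure, with compact support if $N=2$. It is known that the density $c$ of the absolutely
continuous part of $\mu$ vanishes almost everywhere on each level set $E$ of $P$; see \cite{APR} and
\cite[Section 4]{V}. With our description of the gradient the verification is brief.

Since $P\in W^{1,1}_{\mathrm{loc}}$, its derivatives $u_j=\partial_j\Phi\star\mu$ vanish almost everywhere
on $E$ \cite[Theorem 4.4]{EG}. Section 2 applies to each $u_j$, and \eqref{dom} gives
$\int_{B(a,r)}Q\le Cr\|\tau_r\|=o(r^N)$. If in addition $u_j(a)=0$ and $a$ is a density point of
$\{u_j=0\}$, this forces $v=0$. Hence, for almost every $a\in E$,
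$$
c(a)=\lim_{r\to0}(\mu\star\varphi_r)(a)=-\lim_{r\to0}\sum_{j=1}^N\partial_j(u_j\star\varphi_r)(a)=0.
$$

\end{document}
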